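\documentclass[12pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lBB}{\lambda_{\mathrm{BB}}}
\newcommand{\lSS}{\lambda_{\mathrm{SS}}}
\newcommand{\lmin}{\underline{\lambda}}
\newcommand{\lmax}{\overline{\lambda}}

\begin{document}

\title{The Limits of Word-of-Mouth Enforcement in Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the buyer-seller market of Ali and Miller (2022), permanent ostracism with voluntary gossip attains a naive communication benchmark when buyers pay first. We show that some equilibrium beats this benchmark in every market with more than two traders, and we determine the order of the best possible performance. Measure enforcement by the surplus per unit, or margin, that trade must generate in order to be sustained. With $B$ buyers and $n$ traders, ostracism needs a margin of order $1/B+(\log n)/n$. The smallest margin over all Nash equilibria has order $1/\sqrt{Bn}+(\log n)/n$. When $B\gg n/\log n$, the margin of ostracism is asymptotically optimal, constant included. When $B\ll n/\log n$, another equilibrium multiplies trade by an unbounded factor, and it does so even under two-sided moral hazard.
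\end{abstract}

\section{Introduction}

Where contracts cannot be enforced, a seller delivers today because she expects to be paid tomorrow. Word of mouth strengthens this motive, since it lets payments from many buyers depend on how she treated one of them. The most familiar use of word of mouth is ostracism: buyers pay for each good as they receive it, and stop dealing with any seller who is reported to have cheated.

\citet{AM22} show that ostracism is compatible with strategic communication if buyers pay first. Their equilibrium attains a level of trade $q^*$, which they call the naive communication benchmark. They observe that contagion does no better, and leave open whether a more elaborate equilibrium could raise average trade. We therefore ask: \emph{how much trade can any equilibrium support?}

\paragraph{Model and Results:} We keep their market of $B$ buyers and $S$ sellers, and write $n=B+S$. Producing quality $q$ costs $c(q)$, so the surplus per unit is the \emph{margin} $m(q)=1-c(q)/q$. The margin falls as $q$ rises, so better enforcement means sustaining trade at a thinner margin. We hold the discount rate and the meeting rates fixed. Our main results are these:
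\begin{quote}
\textit{The benchmark $q^*$ is the highest equilibrium level of trade if and only if $B=S=1$. Up to constant factors, and uniformly in $B$ and $S$,}
\[
\text{benchmark margin}\asymp\frac1B+\frac{\log n}{n},
\qquad
\text{best margin}\asymp\frac1{\sqrt{Bn}}+\frac{\log n}{n}.
\]
\textit{If $B(\log n)/n\to\infty$, the ratio of the two margins tends to one.}
\end{quote}
Our bounds on trade cover all Nash equilibria, with mixed strategies and arbitrary message spaces. Our constructions are perfect Bayesian equilibria in pure strategies, and use only the messages available in the original game.

The margin pays for a delay, the time between a delivery and the payment that rewards it. Under ostracism, the news must spread, which takes time of order $(\log n)/n$, and the seller must meet another buyer, which takes time of order $1/B$. The first delay cannot be avoided, but the second can be shortened. A risk-neutral seller is content with a small chance of a large and prompt payment. A buyer is willing to make that payment if other sellers then serve him for free. In a period of length $\tau$, a buyer meets on the order of $BS\tau^2$ sellers who delivered in the preceding period. So accounts can be settled in time of order $1/\sqrt{BS}$, which is much less than $1/B$ when buyers are few.

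\paragraph{Related Literature:} The closest work is \citet{AM22}, whose model and equilibrium are our starting point. It builds on \citet{AM16} and on the theory of community enforcement begun by \citet{Kandori} and \citet{Ellison}. \citet{Wolitzky13} shows that grim triggers maximize cooperation in public-good games with network monitoring, and \citet{AM13} study optimal equilibria and networks for bilateral partnerships. In our market, payments can be separated from the deliveries that they reward, and trigger strategies with constant terms of trade are not optimal. \citet{SW23} bound incentives in general repeated games by the precision of monitoring. Our bound depends instead on the timing of meetings, and rests on an inequality of Hardy's type.

Our constructions borrow several ideas. Keeping players exactly indifferent follows \citet{Piccione}, \citet{EV} and, for communities, \citet{Takahashi}. Records that serve as money appear in \citet{Kocherlakota}, and \citet{Wolitzky15} studies physical tokens on networks. \citet{AB} direct rewards to recently productive suppliers. Authentication is used for community enforcement by \citet{Deb}. The time scale $(\log n)/n$ is familiar from first-passage percolation \citep{Janson,KK}; we prove the estimates that we need.

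\section{Model}

\subsection{The Setting}

The game is that of \citet{AM22}. The set of players $\mathcal N$ contains $B\geq1$ buyers (``he'') and $S\geq1$ sellers (``she''). Pairs meet at the times of independent Poisson processes. The rate is $\lambda>0$ for a buyer and a seller, $\lBB>0$ for two buyers, and $\lSS>0$ for two sellers. Let $\lmin$ and $\lmax$ be the smallest and largest of these rates. A meeting is observed only by its participants, and everyone discounts at rate $r>0$.

\paragraph{Communication Stage:} Every meeting begins with cheap talk. A fair coin determines who speaks first, and each partner sends a subset of $\mathcal N$.

\paragraph{Trading Stage:} We call a buyer-seller meeting a \emph{trade}. After the talk, the buyer pays $p\geq0$ and the seller chooses $q\in[0,\bar q]$. Their payoffs are $q-p$ and $p-c(q)$. Unless we say otherwise the protocol is \emph{buyer-first}, so the seller sees $p$ before she chooses. The alternatives are the \emph{simultaneous} and \emph{seller-first} protocols.

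The cost $c$ is strictly increasing and strictly convex on $[0,\infty)$, with $c(0)=c'(0)=0$, and the surplus $g(q)=q-c(q)$ is strictly increasing. We assume that $c(q)/q\to1$ as $q\to\infty$, which is needed for the benchmark to exist in markets of every size. As in the original model, the cap $\bar q$ is large enough not to bind in the equilibria that we construct. The margin $m(q)=g(q)/q$ falls continuously from $m(0)=1$ toward zero. Because $g$ is increasing,
\begin{equation}\label{eq:scale}
m(\kappa q)\leq m(q)/\kappa\qquad\text{for }0<\kappa\leq1.
\end{equation}
Thus dividing the margin by some factor multiplies trade by at least that factor.

\subsection{Solution Concept}

The \emph{level of trade} of a strategy profile is its discounted average quality,
\[
\hat q=\frac{r}{BS\lambda}\,\E\sum_k e^{-rt_k}q_k,
\]
where the sum runs over all trades and $t_k$ is the date of trade $k$.

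By a \emph{perfect Bayesian equilibrium} we mean a profile that is sequentially rational at every private history, with beliefs updated by Bayes' rule wherever possible, both on and off the path. A player's own deviation does not change her beliefs about what has already happened. Except where we specify otherwise, a player who sees something that her beliefs ruled out attributes it to a one-time mistake by her current partner, and infers nothing from it about meetings that she did not attend.

\subsection{The Ostracism Benchmark}

Under permanent ostracism, buyers pay $q^*$ and sellers deliver $q^*$. A buyer who is cheated deems the seller guilty and never pays her again. This news passes at every meeting between two players other than that seller. Suppose she will never deliver again, and the other players who deem her guilty form the set $K$. Let $V(K)$ be the expected discounted number of payments that she will still collect. The benchmark $q^*$ is defined, for any buyer $b$, by
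\begin{equation}\label{eq:benchmark}
m(q^*)=\frac{r\,\bigl(1+V(\{b\})\bigr)}{r+B\lambda}.
\end{equation}
This makes an innocent seller indifferent between always delivering and never delivering again. The main result of \citet{AM22}, Proposition 2 in the arXiv version, is that this profile is an equilibrium. Its level of trade is $q^*$.

Let $\rho$ be the largest eigenvalue of the $n\times n$ matrix $(\lambda_{ij})$ of meeting rates, with zero diagonal. Then $\lmin(n-1)\leq\rho\leq\lmax(n-1)$. In our asymptotic statements, constants and $o(1)$ terms depend on $r$ and the three meeting rates. They do not depend on $c$, $\bar q$, the message space, the equilibrium, or how $n$ is split between buyers and sellers. Appendix~\ref{app:diffusion} shows that, as $n\to\infty$,
\begin{equation}\label{eq:benchbounds}
\frac{r}{r+B\lambda}\leq m(q^*)\leq\frac{r}{B\lambda}+(1+o(1))\frac{r\log n}{\rho}.
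\end{equation}

\section{A Negative Result for All Equilibria}

We begin with what no equilibrium can do.

\begin{proposition}\label{prop:bound}
Under the buyer-first or the simultaneous protocol, and with any message space, every Nash equilibrium satisfies
\[
m(\hat q)\geq\frac{r}{8\,(r+4\lambda\sqrt{Bn})}
\qquad\text{and}\qquad
m(\hat q)\geq(1-o(1))\frac{r\log n}{\rho}.
\]
\end{proposition}

The proof, in Appendix~\ref{app:bound}, follows value around the market. Each delivery must be covered by later payments that can depend on it, and each payment must be covered by goods that the payer receives then or later. Interest accrues around this circuit, and only the margin can pay for it.

The difficulty is that lotteries can shorten the circuit. A seller can be rewarded almost at once if she is paid a huge sum on a rare event. We therefore compare deliveries and payments in an $L^{1+\epsilon}$ norm rather than in expectation. This norm charges for concentration as well as for delay, and a suitable $\epsilon$ balances the two charges.

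\section{Positive Results}

\subsection{Markets with Few Buyers}

When buyers are few, there is a wide gap between \eqref{eq:benchbounds} and Proposition~\ref{prop:bound}. We close it with an equilibrium in which buyers do not pay for goods one at a time. A buyer occasionally makes one large payment to a seller who has just delivered to somebody. In return he obtains a \emph{pass}, on which all sellers serve him until he is next billed. Passes exist only in the memories of sellers.

\begin{proposition}\label{prop:pass}
There are constants $C$ and $n_0$ such that, if $n\geq n_0$ and $B\leq n/\log n$, then under each of the three protocols there is a perfect Bayesian equilibrium with
\[
m(\hat q)\leq C\left(\frac1{\sqrt{Bn}}+\frac{\log n}{n}\right).
\]
\end{proposition}

Together with Proposition~\ref{prop:bound}, this gives our main result. Let $q^{\max}$ be the supremum of $\hat q$ under the buyer-first protocol. The statement holds whether the supremum is over Nash equilibria or perfect Bayesian equilibria.

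\begin{proposition}\label{prop:main}
Uniformly over all $B,S\geq1$,
\[
m(q^{\max})\asymp\frac1{\sqrt{Bn}}+\frac{\log n}{n}
\qquad\text{and}\qquad
m(q^*)\asymp\frac1B+\frac{\log n}{n}.
\]
Moreover, along any sequence of markets:
\begin{enumerate}[label=(\roman*),nosep]
\item if $B(\log n)/n\to\infty$, then $m(q^{\max})\sim m(q^*)\sim r(\log n)/\rho$;
\item if $B(\log n)/n\to0$, then $q^{\max}/q^*\to\infty$, at least as fast as a constant multiple of $\min\{\sqrt{n/B},\,n/(B\log n)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lower bounds on both margins follow from Proposition~\ref{prop:bound} and \eqref{eq:benchbounds}. For bounded $n$, the first inequality of Proposition~\ref{prop:bound} suffices for them, and the upper bounds are trivial because $m\leq1$. For large $n$, \eqref{eq:benchbounds} gives the upper bound on $m(q^*)$, and hence the upper bound on $m(q^{\max})$ when $B>n/\log n$. Proposition~\ref{prop:pass} covers $B\leq n/\log n$. Part (i) follows from \eqref{eq:benchbounds} and the second inequality of Proposition~\ref{prop:bound}. Part (ii) follows because $q^{\max}/q^*\geq m(q^*)/m(q^{\max})$ by \eqref{eq:scale}.
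\end{proof}

For example, let $c(q)=q+2-2\sqrt{1+q}$, so that $m(q)=2/(1+\sqrt{1+q})$. With one buyer, $q^*$ does not depend on the number of sellers, whereas $q^{\max}$ grows linearly in $S$.

Two features of the construction deserve comment. First, traders report truthfully because no report affects its sender. In particular, a seller bills a buyer whether or not she has delivered, so the competition among sellers to be paid depends only on meeting times. Second, payments and deliveries occur at different meetings, so the order of moves within a meeting is irrelevant. In case (ii), the gain over $q^*$ is therefore available even with two-sided moral hazard.

\begin{proof}[Proof of Proposition~\ref{prop:pass}]
Let $\tau=1/\sqrt{Bn}+H(\log n)/n$, with $H\geq1$ as in Lemma~\ref{lem:diffusion}(a). For large $n$ we have $B\leq n/2\leq S$, and $B\tau$ is bounded. Divide time into cycles of length $4\tau$, numbered from zero, each with four phases of length $\tau$. Let $u$ denote time since the start of the current cycle, and let $\delta=e^{-4r\tau}$. Given $x>0$, define the \emph{scheduled quality} $q(u)$ for $u\in[0,\tau]$ by
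\[
c(q(u))=e^{-r(\tau-u)}c(x).
\]
By convexity, $e^{-r(\tau-u)}x\leq q(u)\leq x$. We choose $x$ and a price $p_0$ below.

Each seller $s$ keeps a record $z_{sb}\in\{0,1\}$ for each buyer $b$, initially equal to $1$. Each cycle proceeds as follows. All other payments and qualities are zero, and all other messages are empty and ignored.
\begin{enumerate}
\item \emph{Delivery.} At her first trade in this phase, $s$ delivers $q(u)$ if her record for that buyer is $1$. She is a \emph{claimant} in this cycle if she meets any buyer in this phase, whether or not she delivers.
\item \emph{News of deliveries.} Each buyer starts a new list, containing the sellers who gave him the scheduled quality in phase 1. Sellers start with empty lists. Partners exchange and merge their lists, except that no seller is told her own name, and whatever she says about herself is ignored.
\item \emph{Payment.} A claimant sends a \emph{bill} to every buyer she meets. A buyer pays $e^{ru}p_0$ on the first bill that he receives in this phase, provided that its sender is on his list.
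\item \emph{News of payments.} Each seller gives each buyer a mark: $2$ if he paid $e^{ru}p_0$ on one of her bills in phase 3, $1$ if she billed him and he did not, and $0$ if she did not bill him. When two sellers meet, they exchange marks and keep the larger mark for each buyer. At the end of the phase, $z_{sb}$ becomes $1$ if the mark is $2$, becomes $0$ if it is $1$, and is unchanged if it is $0$.
\end{enumerate}
Since $3^B\leq2^{B+S}$, these messages fit in the original message space. Under these strategies, the meeting times alone determine who bills whom and which marks are nonzero.

\subparagraph{Buyer Incentives:} Fix a buyer $b$. His messages affect neither the bills he receives nor the records kept on him. So they do not affect his payoff, and only his payments matter.

Let $\mathcal R_k(s)$ be the set of sellers, including $s$, whom news from $s$ reaches through seller-seller meetings in phase 4 of cycle $k$. Let $G_k(s')$ be the value of the goods that $s'$ would deliver to $b$ on a record of $1$, from cycle $k+1$ until she next ends a cycle with a nonzero mark for him. This value is discounted to the start of cycle $k$. Suppose that in each cycle $k$ he pays one bill from each seller in a set $J_k$; any other payment is wasted. Apart from a term that he cannot affect, his payoff is
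\[
\sum_k\delta^k\Bigl(\;\sum_{s'\in\bigcup_{s\in J_k}\mathcal R_k(s)}G_k(s')-p_0|J_k|\Bigr).
\]
The variables $\mathcal R_k$ and $G_k$ depend only on meetings after phase 3 of cycle $k$. They are therefore independent of all that he knows when he pays. Set
\begin{equation}\label{eq:buyer}
p_0=\E\sum_{s'\in\mathcal R_k(s)}G_k(s').
\end{equation}
Then, at every history, his first payment of a bill in a cycle has expected net value zero. Any further payment has net value at most zero, because the sets $\mathcal R_k(s)$ may overlap. His strategy is therefore sequentially rational.

\subparagraph{Seller Incentives:} Fix a seller $s$. Her revenue in a cycle does not depend on earlier cycles, on any record, or on her messages in phases 2 and 4. Discounted to the start of the cycle, she receives $p_0$ from each buyer who has her on his list and whose first bill comes from her. Billing at every opportunity is thus optimal. A seller who is not a claimant believes that she is on no list, so for her it is also optimal not to bill.

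In phase 1 she learns nothing about other players' meetings in the current cycle. Let $F(J)$ be the expected number of buyers who will pay her if she gives the scheduled quality to the buyers in $J$. Then $F(\emptyset)=0$, and $\alpha=F(\{b\})$ does not depend on $b$. The buyers who hear of her from $J$ are those who hear from at least one member of $J$. Hence $F(J\cup\{b\})-F(J)\leq\alpha$. Every scheduled delivery has discounted cost $e^{-r\tau}c(x)$, and any other positive quality is wasted. Suppose that
\begin{equation}\label{eq:seller}
e^{-r\tau}c(x)=\alpha p_0.
\end{equation}
Then her first scheduled delivery in a cycle has net value zero, and further deliveries have net value at most zero. Her strategy is therefore sequentially rational.

\subparagraph{Terms of Trade:} We now solve \eqref{eq:buyer} and \eqref{eq:seller}. A seller is a claimant with probability $\pi=1-e^{-B\lambda\tau}$. A buyer is billed in a given cycle with probability
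\[
h=1-\bigl(1-\pi(1-e^{-\lambda\tau})\bigr)^S.
\]
Since $B\tau$ is bounded, $\pi\asymp B\tau$. Since $BS\tau^2\geq S/n\geq1/2$, $h$ is bounded away from zero.

Let $\sigma_1$ be the expected fraction of buyers who have a seller on their lists after phase 2, if one buyer starts with her name. Let $\sigma_2=\E|\mathcal R_k(s)|/S$. By Lemma~\ref{lem:diffusion}(a), both are at least $1-n^{-4}$. By symmetry, a claimant is the first to bill a given buyer with probability $h/(S\pi)$, independently of phase 2. So $\alpha=\sigma_1Bh/(S\pi)$.

Let $h'$ be the probability that a given seller ends a cycle with a nonzero mark for a given buyer. By symmetry, $h\sigma_2\leq h'\leq h$. In one cycle, a record of $1$ yields goods of expected discounted value
\[
d=\int_0^\tau\lambda e^{-B\lambda u}e^{-ru}q(u)\,du\in\Bigl[e^{-r\tau}\frac{\pi x}{B},\ \frac{\pi x}{B}\Bigr].
\]
Meetings in different cycles are independent, so \eqref{eq:buyer} reads $p_0=S\sigma_2\delta d/(1-\delta+\delta h')$. Condition \eqref{eq:seller} becomes
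\begin{equation}\label{eq:fixed}
\frac{c(x)}x=\sigma_1\cdot\frac{e^{r\tau}Bd}{\pi x}\cdot\frac{\delta h\sigma_2}{1-\delta+\delta h'}.
\end{equation}
The right side is continuous in $x$. It is at most $e^{r\tau}\delta<1$, because $1-\delta+\delta h'\geq h'\geq h\sigma_2$. It is at least $\sigma_1\sigma_2\bigl(1-(1-\delta)/h\bigr)=1-O(\tau)$. The left side runs from $0$ to $1$. So for large $n$ there is a solution $x$, and $m(x)=O(\tau)$.

\subparagraph{Level of Trade:} Suppose all records equal $1$ at the start of a cycle. Then every claimant delivers. If news of each delivery reaches every buyer, then every billed buyer pays. If news of each payment also reaches every seller, then all records again equal $1$. By Lemma~\ref{lem:diffusion}(a), this fails with probability at most $(S+B)n^{-4}=n^{-3}$.

The number of cycles that start before date $1$ is between $1/(4\tau)$ and $n$. Each of them therefore starts with all records equal to $1$ with probability at least $1/2$. Hence
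\[
\hat q\geq\frac{r}{BS\lambda}\cdot\frac{e^{-r}}{8\tau}\cdot BS\,d\geq\kappa x
\]
for a constant $\kappa\in(0,1]$. By \eqref{eq:scale}, $m(\hat q)\leq m(x)/\kappa=O(\tau)$.
\end{proof}

\subsection{Markets of Any Size}

Proposition~\ref{prop:main} leaves room for the benchmark to be exactly optimal in small markets, or in markets with many buyers. In fact it is optimal only for an isolated pair, whatever the discount rate and the meeting rates.

\begin{proposition}\label{prop:never}
If $B=S=1$, every Nash equilibrium has $\hat q\leq q^*$. In every other market, some perfect Bayesian equilibrium has both a strictly higher level of trade and strictly higher total surplus than the benchmark.
\end{proposition}

Each improvement uses a resource that ostracism leaves idle. With several sellers, that resource is the first payment a seller receives, which rewards no earlier delivery. Part of it can be redirected to reward another seller. With several buyers, the resource is the seller herself. She will not report her own guilt, but she can be asked for a password that is easier to obtain if she is innocent.

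\begin{proof}
We treat three cases. Let $\theta=\lambda/(r+\lambda)$. When $B=1$, \eqref{eq:benchmark} says that $c(q^*)=\theta q^*$, or equivalently that $c(q^*)=\lambda g(q^*)/r$.

\paragraph{One Buyer and One Seller:} The seller can stop delivering at trade $k$, and the buyer can stop paying at trade $k+1$. So in any Nash equilibrium,
\[
\E\sum_{j\geq k}e^{-rt_j}c(q_j)\leq\E\sum_{j>k}e^{-rt_j}p_j\leq\E\sum_{j>k}e^{-rt_j}q_j.
\]
Let $y_k=(1-\theta)\theta^{-k}\,\E\sum_{j\geq k}e^{-rt_j}q_j$. Since $\E e^{-rt_j}=\theta^j$, Jensen's inequality gives $c(y_k)\leq\theta y_{k+1}$. Thus $y=\sup_ky_k$ satisfies $c(y)\leq\theta y$, and so $\hat q=y_1\leq y\leq q^*$.

\paragraph{One Buyer and Several Sellers:} Each trade has a due quality and a set of admissible prices. A seller who receives an admissible price delivers the due quality. If she fails to do so, all later payments and deliveries in that relationship are zero. Any other price receives quality zero and does not end the relationship. Define
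\[
D=(1-e^{-\lSS})q^*,\qquad z(t)=\theta De^{-(r+\lambda)(3-t)},\qquad
x=\int_1^2\lambda e^{-\lambda(t-1)}e^{-(\lambda+r)t}z(t)\,dt.
\]
The price and the due quality are $q^*$, and messages are empty and ignored, with four exceptions.
\begin{enumerate}[label=(\alph*),nosep]
\item During $[0,1]$, the price and due quality with seller 1 are $q^*+x$.
\item At the first trade with seller 1 in $(1,2]$, at date $t$, the price $q^*+z(t)$ is also admissible. If their relationship has not ended, the buyer pays this bonus exactly when he has never met seller 2.
\item Whenever sellers 1 and 2 meet in $(2,3]$, seller 1 says whether she received the bonus.
\item If the buyer's first trade with seller 2 comes after date $3$, the price $q^*-D$ is also admissible there. He pays it exactly when he paid the bonus. Seller 2 delivers zero at this price if she was told that there was no bonus.
\end{enumerate}

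Except for seller 1 during $[0,1]$, a seller who delivers in a continuing relationship has continuation value $\lambda g(q^*)/r=c(q^*)$. So she is indifferent about delivering, which justifies both responses in (d). During $[0,1]$, seller 1 also expects a bonus worth at least $x$, while her cost rises by $c(q^*+x)-c(q^*)\leq x$. So she is willing to deliver. Her report in (c) does not affect her payoff.

A buyer who paid the bonus gains $D$ from the reduced price in (d). One who did not pay it would get $e^{-\lSS}q^*-(q^*-D)=0$ from that price. If he has not met seller 2 by date $t$, the bonus therefore buys him an expected discounted gain of exactly $z(t)$. If he has met her, it buys nothing. No other choice gives him a positive payoff. The profile is thus an equilibrium. On its path every quality is at least $q^*$, and it is $q^*+x$ in (a).

\paragraph{Several Buyers:} We start from the benchmark profile, in the following form. Players exchange their lists of guilty sellers at every meeting. Each adds every seller whom either partner names, ignoring a seller's mention of herself. A buyer pays nothing to a seller on his list, and otherwise \emph{orders} $q^*$ by paying that amount. An innocent seller fills an admissible order $p$ by delivering $q=p$. If a seller fails to fill such an order, the buyer lists her. Other payments receive quality zero and change no list. A seller regards herself as guilty once she has failed to fill an admissible order or has heard her own name from a partner. From then on she delivers zero.

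Fix a seller $s$, a small $D>0$ and a large date $T$. Let $A$ be the event that buyers 1 and 2 meet at least twice in $[0,1]$. On $A$, the first speaker at their first meeting is the \emph{tester} and the other is the \emph{issuer}. The name of the first speaker at their second meeting is the \emph{password}. These are independent fair coins that nobody else observes. On $A$, the two buyers change their dealings with $s$ as follows, as long as they deem her innocent.
\begin{enumerate}[label=(\alph*),nosep]
\item Each orders $q^*+x$ at his second trade with her in $(1,2]$.
\item The issuer tells her the password whenever they meet in $(3,T]$.
\item Suppose the tester's first meeting with anyone after date $2$ is with $s$ and comes after $T$. Call this meeting the \emph{test}. If she does not give the password there, he orders only $q^*-D$.
\end{enumerate}
After $T$, she gives every buyer the first password that she received from buyer 1 or 2 in $(3,T]$. If she received none, she names buyer 1. Passwords are names of buyers, so they fit in the same message as a list of sellers. The order $q^*$ is always admissible. For $s$, so are $q^*+x$ at the second trade with buyer 1 or 2 in $(1,2]$, and $q^*-D$ after $T$.

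A player who does not deem a seller guilty believes that nobody does. When $s$ receives an admissible order $q^*+x$, she believes that $A$ occurred. She also believes that the first password she receives in $(3,T]$ from buyer 1 or 2 is true and comes from the issuer.

Let $\Pi>0$ be the discounted probability, given $A$, that the meeting pattern in (c) occurs. Put
\[
\zeta=e^{-\lambda(T-3)},\qquad x=\sqrt\zeta\,\Pi.
\]
We fix $D$ first and then take $T$ large, so in particular $x\leq D$. Below, $\kappa$ and $\kappa'$ are positive constants that may depend on the market and on $c$, but not on $T$.

\subparagraph{Buyer Incentives:} A buyer never receives more quality than he pays for, and his strategy gives him zero. So all his orders and messages are optimal.

\subparagraph{Guilty-Seller Incentives:} We use a strict form of the argument of \citet{Ellison}, as adapted by \citet{AM22}. Since $V(\emptyset)=B\lambda(1+V(\{b\}))/(r+B\lambda)$, \eqref{eq:benchmark} gives $c(q^*)=q^*\bigl(V(\emptyset)-V(\{b\})\bigr)$.

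Fix all meeting times. The payments that a guilty seller loses are those reached by news from her victims or from some member of $K$. This is a union over sources, so the additional loss from informing $b$ shrinks as $K$ grows. If $i\in K$ and $b\notin K$, it is strictly smaller than for $K=\emptyset$ on the event that $i$ meets $b$, and then $b$ meets the seller, before any other meeting. Hence there is $\gamma>0$ such that
\[
q^*\bigl(V(K)-V(K\cup\{b\})\bigr)\leq c(q^*)-\gamma\qquad\text{for all $b$ and all $K\neq\emptyset$}.
\]
A seller who regards herself as guilty knows that $K\neq\emptyset$. She collects at most $B$ future payments, each within $D$ of $q^*$, and filling the current order costs at least $c(q^*)-D$. So a one-shot deviation to filling it is unprofitable if $(2B+1)D\leq\gamma$. Fix such a $D$.

\subparagraph{Innocent-Seller Incentives:} A seller's statements about other sellers do not affect her payoff. Giving her best guess of the password is optimal for $s$, whether she is guilty or innocent. Sellers other than $s$ face the benchmark.

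Suppose an innocent $s$ receives an admissible order from buyer $b$ at date $t$. Let $\Delta$ be her payoff from always delivering minus her payoff from never delivering again, discounted to date zero. In the benchmark $\Delta=0$. News of guilt spreads just as it does there, so we need only count the changed orders. If $A$ fails, the current order is at most $q^*$ and no future order changes, so $\Delta\geq0$. Now condition on $A$ and on all meeting times up to $\max\{t,1\}$.

If $t\leq1$, a cheater never receives the larger orders in (a), because each buyer lists her by the end of his next trade with her. An honest seller gains at least $\kappa x$ from them, since $g$ is concave and strictly increasing. She fails the test only if she misses the issuer throughout $(3,T]$ and guesses wrongly. This has discounted probability $\zeta\Pi/2$ and costs her at most $D$. The test can only hurt a cheater. So
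\[
\Delta\geq\kappa x-D\zeta\Pi/2=\Pi\bigl(\kappa\sqrt\zeta-D\zeta/2\bigr).
\]

If $1<t\leq2$, the orders in (a), including the current one, reduce $\Delta$ by at most $3x$. Consider the event that the tester is not $b$, that he meets nobody in $(t,2]$, and that the issuer either is $b$ or meets $b$ in $(2,3]$. Its probability is bounded below, and it is independent of the tester's meetings after date $2$. On this event a cheater receives no password, although the tester still deems her innocent at the test. She then loses $D$ with probability $1/2$. So
\[
\Delta\geq\Pi\bigl(\kappa'D-3\sqrt\zeta-D\zeta/2\bigr).
\]
Both of these lower bounds are positive for large $T$.

If $t>2$, the current order is at most $q^*$. At any future test the tester deems her innocent, having met nobody since date $2$. Whenever she would fail the test as an honest seller, she would also fail it as a cheater. Failure costs the honest seller $g(q^*)-g(q^*-D)\leq D$ and costs the cheater $D$. So $\Delta\geq0$. By the one-shot deviation principle, the profile is an equilibrium.

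Finally, given $A$, the orders in (a) raise both expected discounted quality and expected discounted surplus by at least $\kappa x$. Failed tests lower each by at most $D\zeta\Pi/2$. Both net changes are positive for large $T$.
\end{proof}

\section{Discussion}

Whether ostracism makes good use of gossip depends on the shape of the market. When buyers are plentiful, the speed of news is the only first-order constraint. Then no use of credit, lotteries or passwords improves on the margin of ostracism asymptotically. When a few buyers face many suppliers, ostracism makes each supplier wait too long for her reward, and the market does much better by separating payment from delivery. In such markets, Propositions~\ref{prop:bound} and~\ref{prop:pass} show that having buyers move first, rather than simultaneously, changes the best margin by at most a constant factor. The sharper contrast found by \citet{AM22} concerns permanent ostracism equilibria, and our construction lies outside that class.

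Some questions remain. We have not found the exact value of $q^{\max}$ in a given market with more than two traders, or the asymptotic constant when $B=O(n/\log n)$. Our criterion is discounted trade. The gains in Proposition~\ref{prop:never} are temporary and may be small, and passes can be lost on the equilibrium path, so we do not claim an improvement in the undiscounted long run. Our equilibria also rely on a common calendar, which ostracism does not. It would be useful to know how much of the gain survives without one.

\appendix

\section{The Speed of News}\label{app:diffusion}

In this appendix, an informed set $K_u$ grows whenever one of its members meets a nonmember. Define the \emph{lag} $L$ as follows. Start from $K_0=\{s,b\}$, for a seller $s$ and a buyer $b$, and let the set grow through all meetings. Then $L$ is the first time that $s$ meets a buyer who already belongs to it.

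\begin{lemma}\label{lem:diffusion}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item There is a constant $H\geq1$ such that the following holds for large $n$. In any group of at least $n/2$ players, news from one member reaches all the others through meetings within the group by time $H(\log n)/n$, with probability at least $1-n^{-4}$.
\item The expected time for news to pass from one buyer to another, avoiding a given seller, is at most $(1+o(1))(\log n)/\rho$.
\item For $R>0$, $\E e^{-RL}\leq B\lambda/(R+B\lambda)$. For $\ell>0$, $\Pr(L<\ell)=O(e^{\rho\ell}/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a group of size $M$, the time taken is stochastically dominated by a sum $W$ of independent exponential variables with rates $\lmin k(M-k)$, for $1\leq k<M$. Let $\xi=\lmin(M-1)/2$. Since $(1-z)^{-1}\leq e^{2z}$ on $[0,1/2]$,
\[
\E e^{\xi W}\leq\exp\sum_{k=1}^{M-1}\frac{M-1}{k(M-k)}\leq(eM)^2.
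\]
Markov's inequality gives the claim for large $H$.

For the other parts, let $v$ be the positive eigenvector for $\rho$, with largest entry $1$. We have $(\rho+\lmin)v_i\geq\lmin\sum_jv_j$ and $\lmin\leq\rho\leq\lmax\sum_jv_j$. So every entry is at least $v_0=\lmin/(2\lmax)$. Let $Z=\sum_{i\in K}v_i$.

(b) Let $s$ be the avoided seller, and let $\psi(z)=\log z-1/z$. For $0<w\leq1$,
\[
\psi(z+w)-\psi(z)\geq\frac{w}{z+w}\Bigl(1+\frac1z\Bigr)\geq\frac wz.
\]
While $|K|<n/\sqrt{\log n}$, the drift of $\psi(Z)$ is therefore at least
\[
\frac1Z\sum_{i\in K}\sum_{j\notin K\cup\{s\}}\lambda_{ij}v_j\geq\rho-\lmax|K|\frac{Z+1}Z=(1-o(1))\rho.
\]
Since $\psi(v_0)\leq\psi(Z)\leq\log n$, optional stopping bounds the expected length of this stage by $(1+o(1))(\log n)/\rho$. Afterward the target buyer is informed at rate at least $\lmin n/\sqrt{\log n}$, which adds $o((\log n)/n)$.

(c) The hazard rate of $L$ is $\lambda$ times the number of buyers in $K_u$. This is at most $B\lambda$, which gives the first claim. The drift of $Z$ is at most $\rho Z$, so $\E|K_u|\leq2e^{\rho u}/v_0$. Hence $\Pr(L<\ell)\leq\lambda\int_0^\ell\E|K_u|\,du\leq2\lambda e^{\rho\ell}/(v_0\rho)$.
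\end{proof}

\begin{proof}[Proof of \eqref{eq:benchbounds}]
The lower bound holds because $V\geq0$. A seller who has cheated $b$ collects from another buyer $b'$ only if she meets him before the news from $b$ does. Her meetings with $b'$ are independent of the time that this news takes. By Lemma~\ref{lem:diffusion}(b), $V(\{b\})\leq(B-1)\lambda(1+o(1))(\log n)/\rho$. Substituting in \eqref{eq:benchmark} gives the upper bound.
\end{proof}

\section{Proof of Proposition~\ref{prop:bound}}\label{app:bound}

Fix a Nash equilibrium. Represent each player's randomization by a private seed, drawn at the start and included in that player's information. Fix a date $t_0\geq0$. We consider only trades after $t_0$, and measure time from $t_0$.

Let $\epsilon>0$, $\beta=1+\epsilon$, and $\phi(x,w)=x^\beta w^{-\epsilon}$ for $x\geq0$ and $w>0$. The function $\phi$ is superadditive in $x$. For any random countable family $(x_i,w_i)$, H\"older's inequality gives
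\begin{equation}\label{eq:holder}
\phi\Bigl(\E\sum_ix_i,\ \E\sum_iw_i\Bigr)\leq\E\sum_i\phi(x_i,w_i),
\end{equation}
and likewise for conditional expectations.

Call $f$ a \emph{weight} if $C_1e^{-R_1t}\leq f(t)\leq C_2e^{-R_2t}$ for positive constants with $\epsilon R_1<r\beta$. The operators
\[
\mathcal A_\mu f(t)=f(t)+\mu\int_t^\infty f(u)\,du,\qquad \mathcal Df(t)=\E f(t+L)
\]
map weights to weights. For amounts $x_k\geq0$ attached to trades at dates $t_k$, write
\[
I(x;f)=\E\sum_k\phi\bigl(e^{-rt_k}x_k,\,f(t_k)\bigr).
\]
The next lemma compares a player's outlays $x$ with the receipts $y$ that cover them.

\begin{lemma}\label{lem:account}
Let $t_1<t_2<\cdots$ be a Poisson process of rate $\mu$. Let $(\mathcal F_k)$ be a filtration such that $t_k$ is $\mathcal F_k$-measurable and the later increments are independent of $\mathcal F_k$. Let $x_k,y_k\geq0$ be uniformly bounded, with $x_k$ $\mathcal F_k$-measurable. Suppose that, for all $k$,
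\[
X_k:=\E\Bigl[\sum_{j\geq k}e^{-rt_j}(y_j-x_j)\Bigm|\mathcal F_k\Bigr]\geq0.
\]
Then $I(x;\mathcal A_\mu f)\leq I(y;f)$ for every weight $f$.
\end{lemma}

\begin{proof}
Put $w_k=\mathcal A_\mu f(t_k)$. Integration by parts gives $\E[w_{k+1}\mid\mathcal F_k]=\mu\int_{t_k}^\infty f$. Thus
\[
w_k=\E[f(t_k)+w_{k+1}\mid\mathcal F_k],\qquad
X_k+e^{-rt_k}x_k=\E[e^{-rt_k}y_k+X_{k+1}\mid\mathcal F_k].
\]
By superadditivity and \eqref{eq:holder},
\[
\phi(X_k,w_k)+\phi(e^{-rt_k}x_k,w_k)\leq
\E\bigl[\phi(e^{-rt_k}y_k,f(t_k))+\phi(X_{k+1},w_{k+1})\bigm|\mathcal F_k\bigr].
\]
Take expectations and sum over $k$. The terms $\E\phi(X_k,w_k)$ telescope. They are finite and tend to zero, because $X_k=O(e^{-rt_k})$ and $w_k\geq f(t_k)$.
\end{proof}

\paragraph{Buyers:} Number one buyer's trades, and let $\mathcal F_k$ be his information when he chooses $p_k$. On any event in $\mathcal F_k$, he can stop paying forever and secure a nonnegative continuation payoff. So $X_k\geq0$ almost surely, with $x=p$ and $y=q$. In particular, $p_k\leq\bar q(1+S\lambda/r)$. Lemma~\ref{lem:account}, summed over buyers, gives
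\begin{equation}\label{eq:buyers}
I(p;\mathcal A_{S\lambda}f)\leq I(q;f).
\end{equation}

\paragraph{Sellers:} Number the trades of a seller $s$, and let $\mathcal F_k$ be her information when she chooses $q_k$. Say that trade $j$ \emph{reaches} a later meeting $e$ if there is a time-ordered chain of meetings after $t_j$, ending with $e$, whose first meeting involves the buyer of trade $j$ and in which consecutive meetings share a participant.\footnote{The chain may pass through $s$ herself. This allows for devices such as the password in Proposition~\ref{prop:never}.} Let $N(l)$ be the last of her trades that reaches trade $l$, or zero if none does.

On any event in $\mathcal F_k$, she can deviate by delivering zero from trade $k$ onward, while talking as if she had delivered the prescribed qualities. Hold fixed all meeting times, speaking orders and seeds. Suppose a meeting is reached by no trade $j\geq k$. Then the same is true of every earlier meeting of its participants, and neither participant was the buyer in an earlier trade $j\geq k$. By induction over meetings, the deviation changes none of its messages, payments or prescribed qualities. So she still receives every payment $p_l$ with $N(l)<k$, and equilibrium requires
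\[
\E\Bigl[\sum_{l:\,N(l)\geq k}e^{-rt_l}p_l-\sum_{j\geq k}e^{-rt_j}c(q_j)\Bigm|\mathcal F_k\Bigr]\geq0.
\]
Define $y_j=e^{rt_j}\,\E\bigl[\sum_{l:\,N(l)=j}e^{-rt_l}p_l\bigm|\mathcal F_j\bigr]$. These amounts are uniformly bounded, so Lemma~\ref{lem:account} gives
\begin{equation}\label{eq:sellers}
I(c(q);\mathcal A_{B\lambda}f)\leq I(y;f).
\end{equation}

We next claim that
\begin{equation}\label{eq:kernel}
\E\Bigl[\sum_{l:\,N(l)=j}f(t_l)\Bigm|\mathcal F_j\Bigr]=\mathcal Df(t_j).
\end{equation}
Let $b$ be the buyer in trade $j$. Meetings after $t_j$ are independent of $\mathcal F_j$. By the Mecke formula for Poisson processes, we may compute the left side by inserting a trade with each buyer $b'$ at date $t_j+u$ and integrating against $\lambda\,du$. Run time backward from the inserted trade. The players from whom a chain leads to it form the process $K$ of Appendix~\ref{app:diffusion}, started from $\{s,b'\}$. An earlier trade reaches it exactly when that trade's buyer is already in $K$. So the inserted trade has $N=j$ exactly when $b\in K_u$ and $L>u$. The left side of \eqref{eq:kernel} is therefore
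\[
\int_0^\infty f(t_j+u)\,\lambda\sum_{b'}\Pr\bigl(b\in K_u,\ L>u\bigm|K_0=\{s,b'\}\bigr)\,du.
\]
By symmetry we may exchange $b$ and $b'$ in each probability. The factor multiplying $f(t_j+u)$ is then the density of $L$, which proves \eqref{eq:kernel}. By \eqref{eq:holder} and \eqref{eq:kernel},
\begin{equation}\label{eq:delay}
I(y;\mathcal Df)\leq I(p;f).
\end{equation}

\paragraph{Combining the Constraints:} Sum \eqref{eq:sellers} and \eqref{eq:delay} over sellers, and chain them with \eqref{eq:buyers}. For every weight $f$,
\begin{equation}\label{eq:master}
I(c(q);\Psi f)\leq I(q;f),\qquad\text{where }\Psi=\mathcal A_{B\lambda}\mathcal D\mathcal A_{S\lambda}.
\end{equation}
Each of the three operators integrates $f(t+u)$ against a positive measure in $u$. So $\Psi f(t)=\int f(t+u)\,\nu(du)$, where $\nu$ is the convolution of those measures, and
\begin{align}
\Phi(R):=\int e^{-Ru}\,\nu(du)&=\Bigl(1+\frac{B\lambda}R\Bigr)\Bigl(1+\frac{S\lambda}R\Bigr)\E e^{-RL},\label{eq:Phi}\\
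\nu[0,\ell)&\leq(1+n\lambda\ell)^2\Pr(L<\ell).\label{eq:nu}
\end{align}

For $0<a\leq r$, define
\[
\|x\|_{t_0}=\Bigl(\frac a{BS\lambda}\,\E\sum_ke^{-at_k}x_k^\beta\Bigr)^{1/\beta}.
\]
This is an $L^\beta$ norm with respect to a probability measure. We need two facts about it:
\begin{equation}\label{eq:facts}
c(\|q\|_{t_0})\leq\|c(q)\|_{t_0},
\qquad
m(\hat q)\geq\frac ar\,m(Y)\ \text{ whenever }Y\geq\|q\|_0.
\end{equation}
For the first, let $z=\|q\|_{t_0}>0$ and let $\sigma$ be a subgradient of $c$ at $z$. Then $\sigma q\leq(\sigma z-c(z))+c(q)$, where $\sigma z-c(z)\geq0$. Minkowski's inequality gives $\sigma z\leq\sigma z-c(z)+\|c(q)\|_{t_0}$. The second fact follows from $\hat q\leq(r/a)\|q\|_0$ and \eqref{eq:scale}. We may assume that $\|q\|_0>0$, since otherwise $m(\hat q)=1$.

\paragraph{The First Bound:} Take $t_0=0$ and
\[
\epsilon=\frac r{4\lambda\sqrt{Bn}},\qquad R=r+2\lambda\sqrt{Bn},\qquad f(t)=e^{-Rt},\qquad a=r\beta-\epsilon R=\frac r2.
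\]
Then $\Psi f=\Phi(R)f$. By \eqref{eq:Phi} and Lemma~\ref{lem:diffusion}(c),
\[
\Phi(R)\leq\frac{B\lambda}R+\frac{BS\lambda^2}{R^2}\leq\frac34.
\]
So \eqref{eq:master} gives $\|c(q)\|_0\leq(3/4)^{\epsilon/\beta}\|q\|_0\leq\bigl(1-\epsilon/(4\beta)\bigr)\|q\|_0$. By \eqref{eq:facts},
\[
m(\hat q)\geq\frac{\epsilon}{8\beta}=\frac r{8(r+4\lambda\sqrt{Bn})}.
\]

\paragraph{The Second Bound:} Fix $\eta\in(0,1)$ and take
\[
\ell=(1-\eta)\frac{\log n}\rho,\qquad\epsilon=\frac{\sqrt{\log n}}n,\qquad R=r+\frac{\eta r}\epsilon,\qquad a=r\beta-\epsilon R=(1-\eta)r.
\]
Use the weight $f(t)=(t+\eta)^{-1/\epsilon}e^{-Rt}$. Splitting the integral against $\nu$ at $u=\ell$ gives
\[
\Psi f(t)\leq(t+\eta+\ell)^{-1/\epsilon}e^{-Rt}\Bigl[\Phi(R)+e^{\ell/(\eta\epsilon)}\,\nu[0,\ell)\Bigr].
\]
Lemma~\ref{lem:diffusion}(c) gives $\Pr(L<\ell)=O(n^{-\eta})$. Both $R\ell$ and $\ell/\epsilon$ have order $\sqrt{\log n}$. By \eqref{eq:Phi} and \eqref{eq:nu},
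\[
\Phi(R)\leq O(\log n)\bigl(e^{-R\ell}+n^{-\eta}\bigr)\to0,
\qquad
e^{\ell/(\eta\epsilon)}\,\nu[0,\ell)\leq e^{O(\sqrt{\log n})}n^{-\eta}\to0.
\]
So the bracket is at most $1$ for large $n$. Since $\phi$ is decreasing in its second argument, \eqref{eq:master} yields
\[
\E\sum_ke^{-at_k}(t_k+\eta+\ell)\,c(q_k)^\beta\leq\E\sum_ke^{-at_k}(t_k+\eta)\,q_k^\beta.
\]
Let $\Gamma(t_0)=\|q\|_{t_0}^\beta-\|c(q)\|_{t_0}^\beta$. Rearranging, and writing $te^{-at}=\int_0^te^{-au}e^{-a(t-u)}\,du$, we obtain
\begin{equation}\label{eq:last}
\ell\,\|q\|_{t_0}^\beta\leq(\eta+\ell)\,\Gamma(t_0)+\int_0^\infty e^{-au}\,\Gamma(t_0+u)\,du.
\end{equation}
This holds for every $t_0$. Let $Y=\sup_{t_0}\|q\|_{t_0}\leq\bar q$. The function $z^\beta-c(z)^\beta$ is nondecreasing, because $c(z)\leq z$ and $c$ has slope at most one. So \eqref{eq:facts} gives
\[
\Gamma(t)\leq Y^\beta-c(Y)^\beta\leq\beta\,m(Y)\,Y^\beta\qquad\text{for all }t.
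\]
Taking the supremum over $t_0$ in \eqref{eq:last} gives $\ell\leq\beta(\eta+\ell+1/a)\,m(Y)$. By \eqref{eq:facts},
\[
m(\hat q)\geq\frac{(1-\eta)^2}{\beta\,(\eta+\ell+1/a)}\cdot\frac{\log n}\rho.
\]
Letting $n\to\infty$ and then $\eta\to0$, the first factor tends to $r$. \qed

\end{document}
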